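\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf Optimal Path Length in the\\ Planar Graph Product Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Planar Graph Product Structure Theorem places each planar graph $G$ inside $H\boxtimes P\boxtimes K_3$, where $H$ is planar with treewidth at most 3 and $P$ is a path. Hendrey and Wood showed that if $K_3$ is enlarged to $K_{O(1/\epsilon)}$, then $O(\frac1\epsilon\tw(G)n^\epsilon)$ vertices suffice for $P$, where $n=|V(G)|$. They asked whether $O(\tw(G))$, or at least $O(\sqrt n)$, is possible. We prove that every planar graph $G$ is contained in $H\boxtimes P\boxtimes K_4$, where $H$ is planar with treewidth at most 3 and $|V(P)|\leq 30\tw(G)+9$. For every $G$ this length is optimal up to a constant factor. The product has treewidth $O(\tw(G))$, which answers a question of Dujmovi\'c, Morin, Wood and Worley. We also prove that $K_4$ is optimal: with $K_3$, no function of $\tw(G)$ bounds the length of $P$. Finally, we disprove a conjecture of Hendrey and Wood on the size of $H$.
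\end{abstract}

\section{Introduction}

A product structure theorem locates the graphs of some class inside a product of a few simple factors, so that questions about the class can be attacked one factor at a time. The vertices of the \emph{strong product} $A\boxtimes B$ are the pairs in $V(A)\times V(B)$, and two distinct pairs are adjacent when, in each coordinate, their entries are equal or adjacent. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. The subject began with the following result of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood.

\begin{thm}[\cite{DJMMUW}]\label{PGPST}
Each planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $H$ is a planar graph with $\tw(H)\leq3$ and $P$ is a path.
\end{thm}

No constant-size clique allows the bound on $\tw(H)$ to be lowered \cite{DJMMUW}. See \cite{UWY,ISW} for variants, and \cite{DHMW} for a recent account of applications and extensions.

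Our subject is the length of $P$. Blowing up the bags of a tree-decomposition of $H$ shows that if $G$ is contained in $H\boxtimes P\boxtimes K_c$, then
\begin{equation}\label{trivial}
\tw(G)+1\leq\tw(H\boxtimes P\boxtimes K_c)+1\leq c\,(\tw(H)+1)\,|V(P)|.
\end{equation}
So when $c$ and $\tw(H)$ are bounded, $P$ needs $\Omega(\tw(G))$ vertices. Hendrey and Wood came close to this bound.

\begin{thm}[\cite{HW}]\label{HWthm}
Let $0<\epsilon<\frac12$. Each $n$-vertex planar graph $G$ is contained in $H\boxtimes P\boxtimes K_c$, where $H$ is planar, $\tw(H)\leq3$, $c\leq24+\frac8\epsilon$, and $P$ is a path on at most $(\frac9\epsilon+15)(\tw(G)+1)^{1-\epsilon}n^\epsilon$ vertices.
\end{thm}

As far as we know this is the best earlier result. For bounded $c$ it loses a power of $n$, and it gives no bound in terms of $\tw(G)$ alone. The first open problem in \cite{HW} asks for a path on $O(\sqrt n)$ or $O(\tw(G))$ vertices. Our main theorem solves both forms of the problem.

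\begin{thm}\label{main}
Each planar graph $G$ is contained in $H\boxtimes P\boxtimes K_4$, where $H$ is a planar graph with $\tw(H)\leq3$ and $P$ is a path with $|V(P)|\leq30\tw(G)+9$.
\end{thm}

An $n$-vertex planar graph has treewidth at most $2\sqrt{3n}-1$ \cite{DMW}. This gives part (a) of the next corollary. Part (b) follows from \eqref{trivial} with $H'=H\boxtimes K_4$.

\begin{cor}\label{consequences}
Let $G$ be an $n$-vertex planar graph.
\begin{enumerate}[(a)]
\item The path in Theorem~\ref{main} has at most $104\sqrt n$ vertices.
\item $G$ is contained in $H'\boxtimes P$ for a graph $H'$ and a path $P$ such that $\tw(H')\leq15$ and $\tw(H'\boxtimes P)\leq480\tw(G)+143$.
\end{enumerate}
\end{cor}

Dujmovi\'c, Morin, Wood and Worley \cite{DMWW} asked whether the product can be chosen to have treewidth $O(\tw(G))$. Part (b) says that it can. The previous bound was $O(\tw(G)\log^2n)$, with a clique of order $O(\log n)$ \cite{HW}.

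The clique in Theorem~\ref{main} has one more vertex than the clique in Theorem~\ref{PGPST}. Our second theorem shows that this vertex is needed.

\begin{thm}\label{lower}
For each integer $M$ there is a planar graph $G$ with $\tw(G)\leq1261$ that is not contained in $H\boxtimes P\boxtimes K_3$ for any graph $H$ with $\tw(H)\leq3$ and any path $P$ with $|V(P)|\leq M$.
\end{thm}

Thus none of the three parameters in Theorem~\ref{main} (the treewidth of $H$, the order of the clique, and the order of magnitude of $|V(P)|$) can be improved while keeping the other two.

Here is an outline of the proofs. For Theorem~\ref{main} we follow the recursion of \cite{DJMMUW}, which develops an idea of Pilipczuk and Siebertz \cite{PS}. At each step, a region is bounded by three parts, and Sperner's Lemma supplies a new part that joins them. In \cite{DJMMUW} and \cite{HW} the layering is fixed before the parts are chosen. We instead choose it afresh inside each region, keeping only its values on the boundary. The new part would ordinarily consist of three paths, each climbing one layer per step, and these may climb out of the permitted range. In that event we let a path climb at half speed until it can be steered into the boundary or into another path. Small treewidth guarantees that this takes only $O(\tw(G))$ layers. In each layer at most one path is slowed, which accounts for the fourth vertex of the clique (Sections~\ref{sec:products}--\ref{sec:bends}).

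For Theorem~\ref{lower} we force a long chain of parts to pay for equally many three-legged trees, all starting next to the lowest layer. Each tree uses three vertices in every layer until some layer where it needs a fourth, and a weighted count shows that the chain cannot afford this (Section~\ref{sec:lower}). Section~\ref{sec:further} treats non-planar classes and disproves the conjecture from \cite{HW} on the size of $H$.

\section{Tree-decompositions and triangulations}

Graphs are finite and simple. We often identify a subgraph with its vertex-set. A vertex-set is \emph{connected} if it induces a connected subgraph, and $Q[x,y]$ denotes the subpath of a path $Q$ from $x$ to $y$.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which all bags can have size at most $k+1$. We use three standard facts. The nodes whose bags meet a connected subgraph form a subtree. Pairwise intersecting subtrees have a common node (the Helly property). The intersection of two adjacent bags separates the vertices appearing on one side of that tree-edge from those appearing on the other.

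\begin{lem}[{\cite[Lemma~1]{BV}}]\label{triangulate}
A planar graph $G$ with at least three vertices is a spanning subgraph of a planar triangulation with treewidth at most $\max\{\tw(G),3\}$.
\end{lem}

A \emph{near-triangulation} is a 2-connected plane graph whose inner faces are triangles. Each of its cycles bounds a near-triangulation. Suppose that the outer cycle is the union of three paths $A_1,A_2,A_3$, each with at least one edge, any two of which share exactly one end and nothing else. We call these paths \emph{sides}.

\begin{lem}[Sperner's Lemma]\label{sperner}
If a near-triangulation with sides $A_1,A_2,A_3$ has its vertices coloured $1,2,3$, and colour $i$ is absent from $A_i$ for each $i$, then some inner face has all three colours.
\end{lem}

\section{Partitions and layerings}\label{sec:products}

A \emph{layering} of $G$ is a function $\lambda\colon V(G)\to\mathbb Z$ with $|\lambda(v)-\lambda(w)|\leq1$ for each edge $vw$. Its \emph{layer} $t$ is $\lambda^{-1}(t)$. Pointwise maxima and minima of layerings are layerings. An \emph{$H$-partition} of $G$ divides $V(G)$ into \emph{parts} indexed by $V(H)$, so that each edge lies within a part or joins parts that are adjacent in $H$.

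\begin{obs}[\cite{DJMMUW}]\label{product}
A graph $G$ is contained in $H\boxtimes P\boxtimes K_c$ if and only if it has an $H$-partition and a layering with values in $\{0,\dots,|V(P)|-1\}$ such that each part has at most $c$ vertices in each layer.
\end{obs}

The following lemma performs one step of our recursion. It is proved in Section~\ref{sec:bends}.

\begin{lem}\label{key}
Let $D$ be a near-triangulation with $\tw(D)\leq k$, and let $M:=30k+8$. Suppose that the outer cycle $C$ has no chord, that $V(C)\neq V(D)$, and that $V(C)$ is partitioned into three paths $B_1,B_2,B_3$ of $C$. Let $\lambda\colon V(D)\to\{0,\dots,M\}$ be a layering. Then there are a layering $\lambda'\colon V(D)\to\{0,\dots,M\}$ and a connected set $Y\subseteq V(D)\setminus V(C)$ such that:
\begin{itemize}
\item $\lambda'=\lambda$ on $C$;
\item $Y$ has a neighbour in each of $B_1,B_2,B_3$; and
\item $Y$ has at most four vertices in each layer of $\lambda'$.
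\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k:=\tw(G)$ and $M:=30k+8$. If $k\leq3$, take $H=G$. Otherwise, by Lemma~\ref{triangulate}, we may assume that $G$ is a plane triangulation. We construct disjoint connected parts one at a time, while updating a layering $\lambda\colon V(G)\to\{0,\dots,M\}$. Writing $S$ for the union of the parts so far, we maintain the following properties.
\begin{enumerate}[(1)]
\item $G[S]$ is 2-connected and contains the outer triangle.
\item Each part has at most four vertices in each layer. It is adjacent to at most three earlier parts, and these are pairwise adjacent.
\item For each component $X$ of $G-S$, the parts adjacent to $X$ are pairwise adjacent.
\end{enumerate}
Start with $\lambda\equiv0$ and the three outer vertices as singleton parts.

Let $X$ be a component of $G-S$. It lies in a face of $G[S]$, bounded by a cycle $C$. Let $D$ be the near-triangulation inside $C$. Since $C$ has no chord in $D$, the neighbours in $D-C$ of any vertex of $C$ form a non-empty path, and the paths for consecutive vertices meet. Hence $D-C$ is connected, so it equals $X$, and every vertex of $C$ has a neighbour in $X$.

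By (3), at most three parts meet $C$, since otherwise $G$ has a $K_5$ minor. Each of them meets $C$ in a set of consecutive vertices. Indeed, such a part and the union of the others are disjoint connected sets avoiding the face, so they cannot alternate around $C$. Thus we can partition $V(C)$ into paths $B_1,B_2,B_3$, each lying in a single part.

Apply Lemma~\ref{key}, with $Y$ inclusion-minimal. Make $Y$ a new part and replace $\lambda$ by $\lambda'$ on $X$. The result is a layering of $G$, unchanged on $S$, so (2) holds. The parts meeting $C$ are all adjacent to $Y$, so (3) holds. For (1), note that $Y$ has at least three neighbours in $S$. Also, by minimality, for each $y\in Y$ every component of $G[Y]-y$ has a neighbour in $S$. So $G[S\cup Y]$ has no cut-vertex.

When $S=V(G)$, contract each part to obtain a planar graph $H$. By (2), $\tw(H)\leq3$. Observation~\ref{product} completes the proof.
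\end{proof}

\section{Connectors}

A \emph{connector} of a near-triangulation with given sides is a connected subgraph meeting all three sides. Part (b) below is the well-known fact that the game of Y cannot be drawn.

\begin{lem}\label{connector}
Let $D$ be a near-triangulation with sides $A_1,A_2,A_3$.
\begin{enumerate}[(a)]
\item Any two connectors intersect.
\item For each $Z\subseteq V(D)$, one of $D[Z]$ and $D-Z$ contains a connector.
\item If $\tw(D)\leq k$, then some connector is a tree with at most $k$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the outer face, add vertices $a_1,a_2,a_3$ with $a_i$ adjacent to all of $A_i$, and add a common neighbour of $a_1,a_2,a_3$. Two disjoint connectors would give a $K_{3,3}$ minor in this planar graph.

(b) Otherwise, colour each vertex by the least $i$ such that its component in $D[Z]$ or $D-Z$ misses $A_i$. Lemma~\ref{sperner} gives a triangle with three colours. But two of its vertices lie in the same component.

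(c) By (a) and the Helly property, some bag $Z$ with $|Z|\leq k+1$ meets every connector. By (b), $D[Z]$ contains a connector.
\end{proof}

\begin{cor}[Hex Lemma]\label{hex}
Let the outer cycle of a near-triangulation $D$ consist of paths $A,B,A',B'$ in this order, each with at least one edge, with consecutive paths sharing an end. For each $Z\subseteq V(D)$, there is an $A$--$A'$ path in $D[Z]$ or a $B$--$B'$ path in $D-Z$.
\end{cor}

\begin{proof}
Add adjacent vertices $x$ and $y$, joined to all of $A$ and all of $B$ respectively. Apply Lemma~\ref{connector}(b) to $Z\cup\{x\}$, with sides $xy$, $yA'$ and $B'x$.
\end{proof}

The next lemma says that near-triangulations of small treewidth have the bottleneck property of Manning \cite{Manning}. It plays the role that tree-partitions of small weak diameter play in \cite{HW}.

\begin{lem}\label{bottleneck}
Let $D$ be a near-triangulation with $\tw(D)\leq k$. If $Q$ is a shortest path in $D$ and $W$ is a connected subgraph containing both ends of $Q$, then $\dist_D(z,W)\leq k$ for every $z\in Q$.
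\end{lem}

\begin{proof}
Assume $z\notin W$. Let $Q[x,y]$ be the subpath through $z$ that meets $W$ exactly in its ends, and let $R$ be an $x$--$y$ path in $W$. Then $Q[x,z]$, $Q[z,y]$ and $R$ are the sides of a near-triangulation in $D$. By Lemma~\ref{connector}(c), a tree with at most $k$ edges contains vertices $p\in Q[x,z]$, $q\in Q[z,y]$ and $r\in R$. As $\dist(p,z)+\dist(z,q)=\dist(p,q)$, the triangle inequality gives
\[2\dist(z,r)\leq\dist(p,q)+\dist(p,r)+\dist(q,r)\leq2k.\qedhere\]
\end{proof}

\section{Bends}\label{sec:bends}

Let $\mu$ be a non-negative layering of a connected graph, and let $S$ be a non-empty set of vertices. The largest and smallest layerings that agree with $\mu$ on $S$ are given by the usual formulas for Lipschitz extension \cite{McShane}:
\[\mu_S^+(v):=\min_{s\in S}\big(\mu(s)+\dist(s,v)\big),\qquad \mu_S^-(v):=\max_{s\in S}\big(\mu(s)-\dist(s,v)\big).\]
A directed path is \emph{$\mu$-rising} if $\mu$ increases by one at each step. Such a path is a shortest path, and has at most one vertex in each layer of $\mu$. For each vertex $v$ there are a $\mu_S^+$-rising path from $S$ to $v$ and a $\mu_S^-$-rising path from $v$ to $S$, each with only one vertex in $S$.

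For an integer $t\geq0$, put $\psi_t(x):=x$ for $x\leq t$, and $\psi_t(x):=t+\lfloor(x-t)/2\rfloor$ for $x\geq t$. The \emph{$(S,t)$-compression} of $\mu$ is the layering
\[\mu':=\max\{\psi_t\circ\mu,\ \mu_S^-\}.\]
Note that $0\leq\mu'\leq\mu$, and that $\mu'=\mu$ on $S$.

Let $Q$ be a $\mu$-rising path whose first vertex is its only vertex in $S$. The \emph{knee} of $Q$ is its first vertex $w$ with $\mu(w)>t$ and $\mu_S^-(w)\geq\psi_t(\mu(w))$, if there is one. In that case, choose a $\mu_S^-$-rising path from $w$ to $S$ with only its last vertex in $S$, and call it the \emph{tail}. The \emph{bend} of $Q$ follows $Q$ as far as $w$ and then follows the tail.

\begin{lem}\label{bend}
In this setting, let $k\geq1$.
\begin{enumerate}[(a)]
\item If $\mu>t$ at the first vertex of $Q$, then that vertex is the knee. If some $z\in Q$ has $\mu(z)=t+4k$ and $\dist(z,S)\leq k$, then the knee $w$ exists and $\mu(w)\leq t+4k$.
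\item The tail is $\mu'$-rising, and $\mu'\geq t$ on it.
\item The bend is a path along which $\mu'$ is non-decreasing. It has at most two vertices in each layer of $\mu'$, and at most one in each layer outside the interval $[t,\mu'(w)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first statement holds since $\mu_S^-=\mu$ on $S$. For the second, choose $s\in S$ with $\dist(s,z)\leq k$. Then $\mu_S^-(z)\geq\mu(s)-k\geq\mu(z)-2k=t+2k=\psi_t(\mu(z))$.

(b) At $w$ we have $\mu_S^-\geq\psi_t\circ\mu\geq t$. Each step of the tail increases $\mu_S^-$ by one and $\psi_t\circ\mu$ by at most one. So $\mu'=\mu_S^-$ on the tail.

(c) On $Q$ before $w$ we have $\mu'=\psi_t\circ\mu$, and $\mu'(w)\geq\psi_t(\mu(w))$. The function $\psi_t$ is non-decreasing, and takes each value below $t$ once and each other value twice. Now use (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Put
\[a:=16k+5,\qquad b:=a+5k+1,\qquad b':=b+4k+1,\qquad\text{so that}\quad b'+4k=M-k-1.\]
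It suffices to find $Y$ and a non-negative layering $\lambda'$ that have the three listed properties and satisfy $\lambda'\leq M$ on $Y$, since we may then replace $\lambda'$ by $\min\{\lambda',M\}$.

Orient $C$ so that $B_1,B_2,B_3$ occur in this order. As side $A_i$, take $B_{i+1}$ together with the first vertex of $B_{i+2}$ (indices modulo 3). Let $Z$ be a connector with at most $k$ edges, and fix $z_0\in Z\cap C$. Replacing $\lambda$ by $M-\lambda$ if necessary, assume that $\lambda(z_0)\leq M/2=15k+4$. Let $h:=\lambda_C^+$. Then $h<a$ on $Z$. By Lemma~\ref{connector}(a),
\begin{equation}\label{low}
\text{every connected subgraph meeting $B_1$, $B_2$ and $B_3$ has a vertex with $h<a$.}
\end{equation}

Give each vertex outside $C$ a \emph{parent}, namely a neighbour at which $h$ is smaller by one. Following parents from any vertex $v$ until $C$ is reached defines an $h$-rising path $Q_v$ from $C$ to $v$. Call its first vertex the \emph{foot}, and let $B_{\alpha(v)}$ contain the foot. If $\alpha(v)\neq\alpha(v')$, then $Q_v$ and $Q_{v'}$ are disjoint.

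Call $v$ \emph{high} if it lies in a component of $D[\{h\geq b\}]$ that meets $C$. Let $f$ be the $(C,a)$-compression of $h$. For each high $v$, the path $Q_v$ has a knee for this compression. By Lemma~\ref{bend}(a), this is clear if $h>a$ at the foot. Otherwise, let $z\in Q_v$ have $h(z)=a+4k=b-k-1$. Apply Lemma~\ref{bottleneck} to $Q_v$ and the union of $C$ with the component containing $v$. That component is at distance more than $k$ from $z$, so $\dist(z,C)\leq k$, and Lemma~\ref{bend}(a) applies.

For high $v$, denote the knee, tail and bend of $Q_v$ by $w_v$, $R_v$ and $F_v$. Let $B_{\beta(v)}$ contain the last vertex of $R_v$. If $w_v\in C$, and in particular if $v\in C$, then $\beta(v)=\alpha(v)$.

Colour each high vertex $v$ by $\beta(v)$, and each other vertex by $\alpha(v)$. All of $B_i$ gets colour $i$. By Lemma~\ref{sperner}, there is an inner face $v_1v_2v_3$ where $v_i$ has colour $i$. These three vertices are not all high. If they were, then the triangle, the paths $Q_{v_i}[w_{v_i},v_i]$ and the tails $R_{v_i}$ would contradict \eqref{low}, because $h\geq f\geq a$ on the tails. There are three cases.

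\medskip\noindent\textbf{Case 1: $\alpha(v_i)=i$ and $h(v_i)\leq M$ for all $i$.}
Take $\lambda':=h$ and $Y:=(Q_{v_1}\cup Q_{v_2}\cup Q_{v_3})-C$. Since $C$ has no chord and is not a face, some $v_i$ lies outside $C$. So $Y$ is connected and is adjacent to the three feet. It has at most three vertices in each layer.

\medskip\noindent\textbf{Case 2: $\alpha(v_i)=i$ for all $i$, and some $h(v_i)>M$.}
Then $h\geq M$ at $v_1,v_2,v_3$, so they lie in one component $K$ of $D[\{h\geq b\}]$. They are not all high, so $K$ avoids $C$. Let $Q_i$ be the initial segment of $Q_{v_i}$ that ends where $h=M$. Its vertices with $h\geq b$ lie in $K$, so its foot has $h<b$. For $i\neq j$, apply Lemma~\ref{bottleneck} to $Q_{v_i}$ and $C\cup Q_{v_j}\cup v_jv_i$. Since $h\geq M$ on the part of this subgraph outside $C\cup Q_j$,
\begin{equation}\label{near}
\dist(z,C\cup Q_j)\leq k\quad\text{for all $z\in Q_i$ with $h(z)\leq M-k-1$.}
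\end{equation}

Let $f_1$ be the $(C\cup Q_1\cup Q_2,\,b)$-compression of $h$. By \eqref{near} and Lemma~\ref{bend}(a), $Q_3$ has a knee $w$ with $b<h(w)\leq b+4k$. Let $F_3$ be the bend. Its tail starts in $K$ and satisfies $h\geq f_1\geq b$, so it stays in $K$. Hence it ends on $Q_1-C$ or $Q_2-C$. By symmetry, say it ends on $Q_1-C$.

Now $Q_2$ is $f_1$-rising, and meets $C\cup Q_1\cup F_3$ only in its foot. Let $f_2$ be the $(C\cup Q_1\cup F_3,\,b')$-compression of $f_1$. By \eqref{near} and Lemma~\ref{bend}(a), $Q_2$ has a knee. Let $F_2$ be the bend. Its tail satisfies $h\geq f_2\geq b'$, so it also stays in $K$, and it ends on $(Q_1\cup F_3)-C$.

Take $\lambda':=f_2$ and $Y:=(Q_1\cup F_2\cup F_3)-C$. This set is connected and adjacent to the three feet. We have $f_2=h$ on $Q_1$ and $f_2=f_1$ on $F_3$. By Lemma~\ref{bend}(c), $f_2\leq M$ on $F_3$, and therefore on $F_2$. Moreover, $F_3$ has two vertices in a layer only up to layer $b+4k$, and $F_2$ has two only from layer $b'=b+4k+1$ onwards. So $Y$ has at most four vertices in each layer.

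\medskip\noindent\textbf{Case 3: $\alpha(v_i)\neq i$ for some $i$.}
That vertex is high. Some other vertex of the triangle, say $v_3$, is not. So $\alpha(v_3)=3$ and $h(v_3)<b$, and thus $h\leq b$ on the triangle. We choose two of its vertices $x,y$, with $x$ high and $\alpha(x)\neq\beta(x)$, so that one of the following holds, where $\{\alpha(x),\beta(x),j\}=\{1,2,3\}$:
\begin{enumerate}[(A)]
\item $\alpha(y)=j$; or
\item $y$ is high, $\alpha(y)\neq\beta(y)=j$, and $f(w_x)\leq f(w_y)$.
\end{enumerate}
If $\alpha(v_1)=2$ or $\alpha(v_2)=1$, then (A) holds with that vertex as $x$ and with $y=v_3$. Otherwise at least one of $\alpha(v_1),\alpha(v_2)$ equals 3. If exactly one does, then (A) holds with that vertex as $x$ and the other as $y$. If both do, then (B) holds for one ordering of $v_1,v_2$.

As $\alpha(x)\neq\beta(x)$, we have $w_x\notin C$. So $F:=F_x-C$ is a path through $w_x$ with neighbours in $B_{\alpha(x)}$ and $B_{\beta(x)}$. In (A), let $w'$ be the foot of $Q_y$ and let $R:=\{w'\}$. In (B), let $w':=w_y$, which is not in $C$, and let $R:=R_y-C$. Define
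\[S:=C\cup F\cup R\qquad\text{and}\qquad g:=f_S^+.\]
Then $g=f$ on $S$, and $0\leq g\leq f_C^+=h$.

Say that a vertex $p$ is \emph{tied} to $F$ (or to $R$) if some $g$-rising path from $F$ (or from $R$) to $p$ avoids $C$, except possibly at its first vertex. Let $W$ be the walk that goes from $w_x$ along $Q_x$ to $x$, then to $y$, and then back along $Q_y$ to $w'$. We claim that each $p\in W$ is tied to $F$ or to $R$. If $g(p)=h(p)$, then $g=h$ all along $Q_p$, because $g$ is a layering and $g\leq h$. So $Q_x[w_x,p]$ or $Q_y[w',p]$ is a suitable path. If $g(p)<h(p)$, take a $g$-rising path from $S$ to $p$ with only its first vertex in $S$. That vertex is not in $C$, since otherwise $h(p)\leq g(p)$. This proves the claim.

The first vertex of $W$ is tied to $F$ and the last is tied to $R$. So $W$ has equal or adjacent vertices $p$ and $p'$, tied to $F$ and $R$ by paths $J$ and $J'$ respectively. Take $\lambda':=g$ and
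\[Y:=(F\cup J\cup J'\cup R)-C.\]
The only vertex that can be deleted here is $w'$ in (A), and it is then the first vertex of $J'$. So $Y$ is connected and has a neighbour in each $B_i$. We have $g\leq b$ on $J\cup J'$, since $g\leq h\leq b$ on $W$. We have $g\leq M$ on $F\cup R$, since $f$ is non-decreasing along $F_x$ and along tails, and these end on $C$.

In (A), each layer has at most two vertices of $F$ and one of each of $J,J'$. In (B), each layer above $f(w_x)$ has at most one vertex of each of $F,J,J',R$, by Lemma~\ref{bend}. Each remaining layer has at most two vertices of $F$ and one of $J$. It has no vertex of $R\cup J'$ other than $w_y$, since all the others satisfy $g>f(w_y)\geq f(w_x)$. So $Y$ has at most four vertices in each layer.
\end{proof}

\section{The lower bound}\label{sec:lower}

This section proves Theorem~\ref{lower}. Assume $M\geq4$, and put $n:=2(6M+1)10^M$ and $L:=10Mn$. Call a graph \emph{small} if it has at most $L-2$ vertices.

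\subsection*{The construction}

On the vertex-set $\mathbb Z_{630}\times\{0,\dots,L^2-1\}$, join $(x,y)$ to $(x+1,y)$, $(x,y+1)$ and $(x+1,y+1)$. The vertex $(x,y)$ is in \emph{column} $x$ and \emph{row} $y$, and has \emph{index} $\lfloor y/L\rfloor$. In each of the columns $0,210,420$, contract the $L$ vertices of each index into one vertex of that index. These columns become paths, called \emph{spines}, and their vertices of index 0 are called \emph{gates}. The other columns form three \emph{walls}, each 209 columns wide. Row 0 of a wall is its \emph{sill}. Finally, add a \emph{cap} vertex adjacent to the last row.

The result is a near-triangulation, called a \emph{mountain}, whose outer cycle consists of the gates and sills. The \emph{height} of a vertex is its distance in the mountain from the set of gates. Indices of adjacent vertices differ by at most one. So the height of a spine vertex equals its index, and the cap has height $L$. A \emph{traverse} is a path between two different spines whose internal vertices lie in a wall.

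\begin{enumerate}[(M1)]
\item Among the vertices of a small connected subgraph of a wall and its neighbours on the spines, any two indices differ by at most one.
\item If $s\leq L/2$, then a small traverse whose ends have index at least $s$ contains a vertex of height greater than $s+100$.
\end{enumerate}
Property (M1) holds because these vertices come from $L$ consecutive rows. For (M2), let $y$ be a vertex of the traverse in the middle column of the wall. By (M1), its index is at least $s-1$. A path of length at most $s+100$ from a gate to $y$ would be small and avoid the cap. By (M1), its last spine vertex would have index at least $s-2$, and at least 105 edges would follow that vertex. This is impossible.

Take mountains $\Delta_1,\dots,\Delta_{n-2}$, where $\Delta_i$ has gates $g_i,g_{i+1},g_{i+2}$. Glue $\Delta_i$ to $\Delta_{i+1}$ along the path formed by $g_{i+1}$, $g_{i+2}$ and the sill between them. This gives a near-triangulation $X$, the \emph{strip}. Its outer cycle consists of a \emph{top} path through $g_1,g_3,g_5,\dots$, a \emph{bottom} path through $g_2,g_4,g_6,\dots$, and a sill at each end. A \emph{crossing} is a path from the top to the bottom with no internal vertex on either. Disjoint crossings are ordered from left to right, and any two of them bound a near-triangulation, together with subpaths of the top and bottom. Each wall has $L$ rows of index 0, which gives the following.

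\begin{enumerate}[(M1),start=3]
\item Let $Z$ be a small connected subgraph of $X$ with no gate. If $Z$ meets no sill, then it lies in one mountain. If $Z$ meets a sill, then it lies in the one or two walls containing that sill, and its only possible neighbours outside them are the two gates at the ends of the sill.
\end{enumerate}
It follows that both ends of a small crossing are gates. It also follows that a small path between two gates passes through every column of a wall, and so has more than 200 vertices.

Form a graph $J$ with root $v$ as follows. Give $v$ a set of $3M$ neighbours. For each such neighbour $u$, add $3M$ disjoint copies of $X$, and in each copy join $u$ to the whole top and $v$ to the whole bottom. Let $G_0:=K_1$. Obtain $G_{i+1}$ from $G_i$ by attaching a new copy of $J$, by its root, to every vertex. Let $G:=G_M$.

Pairs of consecutive rows, followed by the last row with the cap, are the bags of a tree-decomposition of a mountain. Join the first bags of consecutive mountains, and add $u$ and $v$ to all bags. This shows that one strip, together with $u$, $v$ and the edge $uv$, has treewidth at most 1261. This graph is planar, and $G$ is assembled from copies of it by gluing at vertices and edges. So $G$ is planar and $\tw(G)\leq1261$.

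\subsection*{A chain of parts}

Suppose that Theorem~\ref{lower} fails for $G$. Then $G$ has an $H$-partition with $\tw(H)\leq3$, and a layering $\lambda$ with values in $\{0,\dots,M-1\}$, such that each part has at most three vertices in each layer. Each part has at most $3M$ vertices.

For some $i$, the minimum of $\lambda$ on $G_i$ equals its minimum on $G_{i+1}$. Let $v\in G_i$ attain it, and consider only the copy of $J$ attached to $v$ at this step. Shift $\lambda$ so that $\lambda(v)=0$. On this copy, $\lambda$ still takes values in $\{0,\dots,M-1\}$. Let $V$ be the part containing $v$. As in the lower bound of \cite{DJMMUW}, we use the many copies to avoid parts. Some neighbour $u$ of $v$, together with all its strips, avoids $V$. One of these strips $X$ also avoids the part $U$ containing $u$. Fix this strip. Its gates lie in layers $0,1,2$, so
\begin{equation}\label{height}
0\leq\lambda(x)\leq\operatorname{height}(x)+2\qquad\text{for each vertex $x$ of each mountain in $X$.}
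\end{equation}

Call a crossing \emph{pure} if it lies within one part. A pure crossing is small, so it has more than 200 vertices and its ends are in layers $0,1,2$. If it had at most one vertex in layer 3, then it would have none in higher layers, and hence at most ten vertices in all. So it has at least two vertices in layer 3. Therefore no part contains two disjoint crossings.

Let $R_1,\dots,R_m$ be a largest family of disjoint pure crossings, in order. Let $W_i$ be the part containing $R_i$. These parts are distinct, and $m\leq n/2$.

\begin{claim}\label{chain}
We have $m\geq10^M$. For each $i<m$, there is a path in $X[W_i\cup W_{i+1}]$ from $R_i$ to $R_{i+1}$ whose internal vertices lie strictly between these crossings.
\end{claim}

\begin{proof}
Take a tree-decomposition of $H$ with bags of size at most 4, in which no bag contains an adjacent bag. Adjacent bags share at most three parts. So for any bag $B$, each component of $H-B$ has at most three neighbours in $B$. For a connected subgraph $R$ of $G$, let $\TT_R$ be the subtree of nodes whose bags contain a part meeting $R$. If $R$ is a crossing, then $\TT_R$, $\TT_u$ and $\TT_v$ pairwise intersect.

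We first show:
\begin{equation}\label{between}
\text{if $R,R'$ are crossings and $\TT_R\cap\TT_{R'}=\emptyset$, then a pure crossing lies strictly between them.}
\end{equation}
Take an edge of the shortest path from $\TT_R$ to $\TT_{R'}$. The intersection of its two bags contains $U$, $V$ and at most one other part $W$. It contains no part meeting $R\cup R'$, and it separates the parts meeting $R$ from those meeting $R'$. So $W$ avoids $R\cup R'$ and meets every $R$--$R'$ path in $X$. Corollary~\ref{hex} now gives \eqref{between}.

For odd $i$, the sill between $g_i$ and $g_{i+1}$ forms a crossing with these gates. Split these $n/2$ disjoint crossings into $10^M$ groups of $6M+1$ consecutive ones. If the subtrees $\TT_R$ within one group pairwise intersected, then some bag would contain $U$, $V$ and a part meeting each crossing of the group. But the two other parts in that bag have at most $6M$ vertices. So \eqref{between} gives a pure crossing within each group, and $m\geq10^M$.

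By maximality, no pure crossing lies strictly between $R_i$ and $R_{i+1}$. By \eqref{between} and the Helly property, $B:=\{U,V,W_i,W_{i+1}\}$ is a bag. Suppose that the required path does not exist. By Corollary~\ref{hex}, some crossing $R$ strictly between $R_i$ and $R_{i+1}$ avoids $W_i\cup W_{i+1}$. The parts meeting $R$ lie in one component of $H-B$. This component is adjacent to $U$ and $V$, so by symmetry we may assume that it is not adjacent to $W_{i+1}$. Then $W_i$ meets every $R$--$R_{i+1}$ path in $X$. By Corollary~\ref{hex}, $W_i$ contains a crossing strictly between $R$ and $R_{i+1}$, a contradiction.
\end{proof}

Let $T$ be the union of $R_1,\dots,R_m$ and the $m-1$ paths from Claim~\ref{chain}. Then $T$ is a tree containing at least $2m$ gates. It lies in $W_1\cup\dots\cup W_m$, so it has at most $3m$ vertices in each layer, and at most $3Mm\leq L/2$ vertices in all.

\subsection*{Counting}

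Delete the gates from $T$. A \emph{piece} consists of one of the resulting components, together with its edges to gates in $T$ and those gates. Let $q(Z)$ be the number of gates in a piece $Z$. By (M3), $q(Z)\leq3$, and a piece with three gates lies in one mountain. Since $T$ is a tree,
\begin{equation}\label{gates}
\sum_Z(q(Z)-1)\geq2m-1.
\end{equation}

If $R_i$ meets a non-gate vertex of $Z$, then it contains a gate of $Z$. So the non-gate vertices of $Z$ meet at most three of the crossings $R_i$. By the structure of $T$, they lie in at most five consecutive parts $W_i$. Hence $Z$ has at most $5\cdot9+3=48$ vertices in layers $0,1,2$.

Let $n_t(Z)$ be the number of vertices of $Z$ in layer $t$. If $q(Z)=2$, then $n_3(Z)\geq2$, since otherwise the path in $Z$ between its gates would have at most 49 vertices.

\begin{claim}\label{excess}
Let $q(Z)=3$, and let $t\geq3$ be least such that $n_t(Z)\neq3$. Then $n_t(Z)\geq4$.
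\end{claim}

\begin{proof}
The tree $Z$ avoids the cap of its mountain, so every path in $Z$ between different spines contains a traverse. Let $s$ be the least index of an end of a traverse in $Z$. Then $s\leq L/2$, and by (M2),
\begin{equation}\label{climb}
\text{every path in $Z$ between different spines has a vertex of height greater than $s+100$.}
\end{equation}
From each gate, follow $Z$ towards another gate, stopping at the first vertex of height $s+100$. By \eqref{climb}, this gives three disjoint paths $Z_1,Z_2,Z_3$. Each has a vertex at every height from 0 to $s+100$.

We show that $Z$ has at least four vertices at each height from $s+2$ to $s+100$. Let $E$ be a traverse in $Z$ with an end of index $s$. By (M1), both its ends have height at most $s+1$. So by \eqref{climb}, $E$ has two vertices at each of these heights. Consider the shortest path in $Z$ from the gate of the third spine to $E$, and let $p$ be its last spine vertex. Either $p$ is an end of $E$, or the rest of the path lies in the wall used by $E$. In both cases $p$ is on one of the two spines joined by $E$, and (M1) shows that it has height at most $s+1$. By \eqref{climb}, the portion of the path up to $p$ also has two vertices at each of the stated heights. These vertices are not in $E$.

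Now suppose that $n_t(Z)\leq2$. For $3\leq r\leq t$, the number of vertices of $Z$ in layers below $r$ is at most
\begin{equation}\label{volume}
48+3(r-3)=3r+39.
\end{equation}

If $t\geq s+53$, take $r=s+53$. By \eqref{height}, all vertices of height at most $s+50$ lie in layers below $r$. There are at least $3(s+51)+49=3r+43$ of them in $Z$, contradicting \eqref{volume}.

If $t\leq s+52$, take $r=t$. A path $Z_i$ that misses layer $t$ lies entirely below it, and has at least $s+101\geq t+49$ vertices. A path $Z_i$ that meets layer $t$ has at least $t-2$ vertices below it. At least one of the three paths misses layer $t$. So at least $3t+45$ vertices lie below layer $t$, again contradicting \eqref{volume}.
\end{proof}

Give each vertex in layer $t\geq3$ weight $10^{-t}$, and give the other vertices weight 0. Let $\sigma:=\sum_{t=3}^{M-1}10^{-t}<\frac{10}{9}\cdot10^{-3}$. A piece with two gates has weight at least $2\cdot10^{-3}\geq\frac32\sigma+\frac13\cdot10^{-M}$. With $t$ as in Claim~\ref{excess}, a piece with three gates has weight at least
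\[3\sigma+10^{-t}-3\sum_{r>t}10^{-r}\geq3\sigma+\tfrac23\cdot10^{-M}.\]
Distinct pieces share only gates, which have weight 0. The weight of $T$ is at most $3m\sigma$, so \eqref{gates} gives
\[3m\sigma\geq(2m-1)\big(\tfrac32\sigma+\tfrac13\cdot10^{-M}\big).\]
Since $m\geq10^M$, this implies $\frac32\sigma\geq\frac13$. This contradiction proves Theorem~\ref{lower}.\qed

\section{Further results}\label{sec:further}

The shallow-minor reductions in \cite[Section~6]{HW} use the planar theorem only as a black box. Supplying them with Corollary~\ref{consequences}(a) removes $\epsilon$ from their conclusions. Thus fan-planar graphs, $k$-planar graphs for fixed $k$, and fixed powers of planar graphs of bounded degree all have product structure with a path on $O(\sqrt n)$ vertices, a bounded clique, and the treewidth bounds stated there.

We turn to the size of $H$. The \emph{path-partition-width} of a graph is the least $b$ such that it has a layering with at most $b$ vertices in each layer. Hendrey and Wood \cite[Section~7]{HW} conjectured the following, for some constant $c$. If a planar graph has treewidth at most $k$, path-partition-width at most $b$, and at most $kb$ vertices, then it is contained in $H\boxtimes P\boxtimes K_c$ with $H$ planar, $\tw(H)\leq3$, $|V(H)|\leq b$ and $|V(P)|\leq k$. The next result, with $k=|V(F)|$ and $p$ large, shows that this fails for forests. The proof adapts the degree count of Chung and Graham \cite{CG} for universal graphs.

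\begin{prop}
For each $b=2^p$ there is a forest $F$ of path-partition-width at most $b$ with the following property. If $F$ is contained in $H\boxtimes P\boxtimes K_c$, where $P$ is a path and $\tw(H)\leq t$, then
\[|V(H)|\geq\frac{(p+1)\,b}{50c^2(2t+1)}.\]
\end{prop}

\begin{proof}
For $d\in\{1,2,4,\dots,b\}$, let $T_d$ be the tree whose root has $b/d$ children, each with $d$ leaf children. Let $F$ be the disjoint union of these trees. Placing their levels in separate layers shows that $F$ has path-partition-width at most $b$.

In the product, each $T_d$ occupies at most five consecutive layers, so it is contained in $H':=H\boxtimes K_{5c}$. Hence, for each $d$, at least $b/d$ vertices of $H'$ have degree at least $d$. Charge $d/2$ to each of them. No vertex is charged more than its degree in total, so the degrees in $H'$ sum to at least $(p+1)b/2$. Since $|E(H)|\leq t|V(H)|$, they sum to at most $25c^2(2t+1)|V(H)|$.
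\end{proof}

\section{Open problems}

Three questions are not settled by our results.
\begin{enumerate}
\item Does Theorem~\ref{PGPST} hold, with $K_3$, for a path on $O(\sqrt n)$ vertices? The graphs in Theorem~\ref{lower} are far too large to exclude this.
\item What is the least $t$ such that every planar graph $G$ is contained in $H\boxtimes P$ with $\tw(H)\leq t$ and $|V(P)|=O(\tw(G))$? Corollary~\ref{consequences} gives $t\leq15$. With no restriction on $P$, treewidth 6 suffices \cite{UWY}.
\item Hendrey and Wood \cite{HW} also ask for short paths for graphs on a fixed surface and for apex-minor-free graphs. Do $O(\tw(G))$ vertices suffice there? Our proof does not extend directly, because Lemma~\ref{bottleneck} fails on the torus.
\end{enumerate}

\end{document}
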